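\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usetikzlibrary{decorations.pathmorphing}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheoremstyle{Restated}{}{}{\itshape}{}{\bfseries}{.}{ }{\thmname{#1}\thmnote{ #3}}
\theoremstyle{Restated}
\newtheorem{restated}{Theorem}
\numberwithin{equation}{section}

\newcommand{\gL}{\mathcal{L}}
\newcommand{\gR}{\mathcal{R}}
\newcommand{\gH}{\mathcal{H}}
\newcommand{\gD}{\mathcal{D}}
\newcommand{\red}{\xrightarrow{*}}

\title{The Subgroups of Monadic Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the maximal subgroups of monoids presented by finite, convergent, monadic rewriting systems are precisely the plain groups; in particular, they are finitely generated. If infinitely many rules are allowed, then they are precisely the free products of finitely many finite groups and countably many cyclic groups.
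\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A presentation of a monoid becomes a tool for calculation once its relations are given a direction. A \emph{rewriting system} $(\Sigma,T)$ consists of a finite alphabet $\Sigma$ and a set $T$ of rules, each of which permits one subword to be replaced by another. If the system is \emph{convergent}, then repeated replacement carries every word to a unique normal form, and the normal forms may be taken as the elements of the monoid presented. The system is \emph{monadic} if each rule replaces a subword by at most one letter, and \emph{special} if each rule simply deletes a subword. (Section~\ref{sec:rewriting} has the definitions.)

It has long been asked what such restrictions on the shape of the rules mean algebraically. When the monoid is a group, the answer is known. Cochet \cite{Cochet} showed that finite, convergent, special systems yield the finitely generated free products of cyclic groups. In 1984 Gilman \cite{Gilman} conjectured that finite, convergent, monadic systems yield the \emph{plain} groups, which are the free products of finitely many finite groups and a free group of finite rank. After a series of partial results (\cite{AM}, \cite{AMO}, \cite{Diekert}, \cite{Piggott}), the conjecture was proved by Eisenberg and Piggott \cite{EP}.

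A monoid that is not a group still contains groups: its group of units and, more generally, a maximal subgroup at each idempotent. Which groups can these be? For finite, convergent, special systems, Squier \cite{Squier} proved in 1987 that the group of units is a free product of cyclic groups, and in that case all the maximal subgroups are isomorphic \cite{Malheiro}. Less is known for monadic systems. Otto \cite{Otto} showed that the existence of nontrivial elements of finite order is decidable. A monoid presented by a finite, convergent, monadic system has context-free word problem \cite{BJW}, so its \emph{finitely generated} subgroups are virtually free (\cite{HHOT}, \cite{MS}). However, even a finitely presented monoid may have a group of units that is not finitely generated \cite{CR}. Brough, Cain and Pfeiffer asked whether this can happen when the word problem is context-free (in the preprint version of \cite{BCP}). Nyberg-Brodda \cite{NB} showed that it can, using a convergent special system with infinitely many rules, whose group of units is a free product of infinitely many groups of order two. As far as we know, for finite monadic systems neither the finite generation nor the structure of the maximal subgroups has been determined. Our main result settles both:

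\begin{restated}[\ref{thm:finite}]
A group is isomorphic to a maximal subgroup of a monoid presented by a finite, convergent, monadic rewriting system if and only if it is plain.
\end{restated}

We also determine how far the phenomenon found by Nyberg-Brodda extends. No assumption, not even computability, is made on the set of rules.

\begin{restated}[\ref{thm:infinite}]
A group is isomorphic to a maximal subgroup of a monoid presented by a convergent, monadic rewriting system over a finite alphabet if and only if it is a free product of finitely many finite groups and countably many cyclic groups.
\end{restated}

Both theorems hold for all Sch\"utzenberger groups, and we show that in the finite case only finitely many $\gD$-classes have a nontrivial Sch\"utzenberger group. Squier's description of the group of units is recovered as Corollary~\ref{cor:squier}.

Our starting point is the key observation of \cite{EP}: with monadic rules, a dipath in the Cayley graph cannot avoid the vertices spelled by the normal form of its endpoint. We also follow the plan of that paper, which is to obtain an action on a tree with finite stabilizers and then to rule out amalgamation, and our Proposition~\ref{prop:dichotomy} is modeled on its ``tail word'' lemma. The proofs in \cite{EP} conjugate by prefixes of words and use every vertex as a base point, and finite generation is part of the hypothesis. None of this is available in a monoid. We work instead with sets of vertices that have a single entrance, and we do not use the main theorem of \cite{EP}. The monadic hypothesis is needed at every stage, and we make no claim about general length-reducing systems.

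\section{Background}

\subsection{Notation}

The alphabet $\Sigma$ is always finite, $\Sigma^*$ is the set of words over it, and $1$ is the empty word. Letters are denoted $x,y$, and words are denoted by capitals such as $P,Q,U,V,W$. We write $|W|$ for length and $UV$ for concatenation. An equation between words always means equality letter for letter. Both $1$ and $W$ count as prefixes of $W$. Group elements are denoted by lowercase letters $a,b,d,g,h,k$, and groups act on the left.

In a directed graph, an edge \emph{enters} a set $X$ of vertices if it begins outside $X$ and ends in $X$. In a strongly connected graph, every nonempty proper set of vertices is entered by some edge. A set of vertices is called strongly connected if the subgraph it induces is.

\subsection{Monadic Rewriting}\label{sec:rewriting}

Let $T\subset\Sigma^*\times\Sigma^*$. We write $U\to V$ if $V$ results from $U$ on replacing an occurrence of the left-hand side of a rule by its right-hand side, and $\red$ for the reflexive and transitive closure of $\to$. A word is \emph{reduced} if no rule applies to it.

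\begin{definition}
The rewriting system $(\Sigma,T)$ is
\begin{enumerate}
\item \emph{finite} if $T$ is finite;
\item \emph{convergent} if there is no infinite chain $W_0\to W_1\to\cdots$, and each word can be rewritten to exactly one reduced word;
\item \emph{monadic} if every right-hand side lies in $\Sigma\cup\{1\}$;
\item \emph{special} if every right-hand side is $1$.
\end{enumerate}
\end{definition}

Until Lemma~\ref{lem:realize}, $(\Sigma,T)$ is a convergent, monadic system, not necessarily finite, and $M$ is the monoid it presents. We identify $M$ with the set of reduced words. The product $U\cdot V$ in $M$ is then the reduced form of $UV$.

A letter that is not reduced occurs in no reduced word. We may discard all such letters, discard the rules whose left-hand sides involve them, and replace the remaining right-hand sides by their reduced forms. This changes neither the reduced words nor their products, and it preserves the four properties above. We therefore assume that every letter is reduced, so that every left-hand side has length at least two.

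The following standard observation says that a product of two reduced words closes up from the middle, carrying at most one letter.

\begin{lemma}\label{lem:zipper}
Let $U$ and $V$ be reduced, and let $UV=W_0\to\cdots\to W_n=U\cdot V$. For each $j$ there are factorizations $U=U_jU_j'$ and $V=V_j'V_j$, and there is $c_j\in\Sigma\cup\{1\}$, such that
\[
W_j=U_jc_jV_j \qquad\text{and}\qquad U_j'V_j'\red c_j.
\]
Moreover $V_0'=1$, and $V_{j+1}'$ is $V_j'$ followed by a subword of the left-hand side used in the step $W_j\to W_{j+1}$.
\end{lemma}

\begin{proof}
Put $U_0=U$, $V_0=V$ and $c_0=1$. The left-hand side that is replaced in $W_j$ does not lie inside either of the reduced words $U_j$ and $V_j$. It therefore has the form $Ec_jF$, where $U_j=U_{j+1}E$ and $V_j=FV_{j+1}$. If $c_{j+1}$ is the corresponding right-hand side, then $U_{j+1}'V_{j+1}'=EU_j'V_j'F\red Ec_jF\to c_{j+1}$.
\end{proof}

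The \emph{Cayley graph} of $M$ has vertex set $M$ and an edge from $U$ to $U\cdot y$ for each $U\in M$ and $y\in\Sigma$. Part (2) of the next lemma is the monoid form of the observation of Eisenberg and Piggott \cite[Section 4]{EP}.

\begin{lemma}\label{lem:entry}
Let $U$ and $P$ be reduced words, and let $y\in\Sigma$.
\begin{enumerate}
\item The word $U\cdot y$ is a prefix of $U$ followed by at most one letter.
\item An edge of the Cayley graph that enters the set of words with prefix $P$ ends at $P$.
\item If $U=PW$ and $U\cdot y=PW'$, where $W'\ne1$, then $W\cdot y=W'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Uy$ is reduced, then (1) and (3) are clear. Otherwise apply Lemma~\ref{lem:zipper} with $V=y$. The first step uses the letter $y$, so $U\cdot y=U_nc_n$, which gives (1). In the situation of (3) we have $|U_n|\ge|P|$, say $U_n=PE$. Then $Wy=EU_n'y\red Ec_n=W'$. Finally, if $P$ is a prefix of $U\cdot y$ but not of $U$, then (1) forces $U\cdot y=P$.
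\end{proof}

\subsection{Sch\"utzenberger Groups}

We recall some facts from \cite[Chapter 2]{CP}. Elements $U,V\in M$ are $\gR$-related if $U\cdot M=V\cdot M$, and $\gL$-related if $M\cdot U=M\cdot V$. The relation $\gH$ is the intersection of $\gR$ and $\gL$, and $\gD$ is the equivalence relation they generate. The maximal subgroups of $M$ are the $\gH$-classes that contain idempotents.

Fix an $\gH$-class $H$, and let $\Delta$ be the subgraph of the Cayley graph induced by the $\gR$-class containing $H$. This is a strongly connected component of the Cayley graph. From now on, a \emph{vertex} means a vertex of $\Delta$. If $S\in M$ satisfies $S\cdot H\subset H$, then $V\mapsto S\cdot V$ is an automorphism $g$ of $\Delta$, and we say that $S$ \emph{represents} $g$. These automorphisms form the \emph{Sch\"utzenberger group} $G$ of $H$. It has the following properties.
\begin{itemize}
\item $G$ acts freely on the vertices, and two vertices lie in the same orbit exactly when they are $\gL$-related.
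\item Up to isomorphism, $G$ depends only on the $\gD$-class of $H$.
\item If $H$ is a maximal subgroup, then $G\cong H$.
\end{itemize}
Suppose that the word $S_1S_2$ represents $g$, and that $S'$ represents $g^{-1}$. Every vertex $P$ satisfies $P=S'\cdot S_1\cdot(S_2\cdot P)$. Hence
\begin{equation}\label{eq:suffix}
P\text{ is $\gL$-related to }S_2\cdot P.
\end{equation}

If $P$ and $PW$ are vertices, then so is every prefix of $PW$ that is longer than $P$. We call a vertex a \emph{root} if none of its proper prefixes is a vertex. Every vertex has a root as a prefix, and it is reached from that root by the dipath through its longer prefixes. Suppose that $Px$ is a root. No dipath in $\Delta$ visits $P$, so by Lemma~\ref{lem:entry}(2) every vertex has $P$ as a proper prefix. It follows that either $1$ is the only root, or all the roots have the form $Px$ for one word $P$. In particular, there are finitely many roots.

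\section{Possible Obstructions}\label{sec:obstructions}

In this section we show that $G$ acts on a tree with finite stabilizers, and we list what could prevent it from being a free product. We then dispose of the one obstruction that has no counterpart for groups, namely the failure of finite generation.

We cannot appeal to the theorem of Muller and Schupp, because $G$ may not be finitely generated. We use the following case of the Almost Stability Theorem instead. Actions on trees are always without inversions.

\begin{theorem}[Dicks and Dunwoody {\cite[Theorem III.8.5]{DD}}]\label{thm:AST}
Let a group $G$ act on a set $\mathcal E$ with finite stabilizers. Let $\Pi\subset\mathcal E$ be such that $g\Pi$ differs from $\Pi$ by a finite set, for every $g\in G$. Then $G$ acts on a tree whose vertex set is, as a $G$-set, the collection of subsets of $\mathcal E$ that differ from $\Pi$ by a finite set.
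\end{theorem}

\begin{proposition}\label{prop:tree}
The group $G$ acts on a tree with finite vertex stabilizers.
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the set of ordered pairs of vertices of $\Delta$, and let $\Pi$ consist of the pairs of the form $(P,Px)$ with $x\in\Sigma$. Let $S$ represent $g\in G$, let $(P,Px)\in\Pi$, and apply Lemma~\ref{lem:zipper} with $U=S$ and $V=Px$. If $V_n\ne1$, then the final letter is never touched, so $g(Px)=(gP)x$ and $g(P,Px)\in\Pi$. If $V_n=1$, then $g(Px)$ is a prefix of $S$ followed by at most one letter. Since $g$ is injective, this happens for only finitely many pairs. Thus $g\Pi\setminus\Pi$ is finite. The same is true of $g^{-1}\Pi\setminus\Pi$, so Theorem~\ref{thm:AST} applies.

Let $\Pi'$ differ from $\Pi$ by a finite set. Since $G$ acts freely on $\Delta$, it suffices to find a nonempty finite set of vertices that is preserved by the stabilizer of $\Pi'$. Call $P$ a predecessor of $V$ if $(P,V)\in\Pi'$. Outside some finite set $Z$, every vertex has exactly one predecessor, and that predecessor is shorter. If some vertices fail to have exactly one predecessor, then they form the required set. Otherwise, passing to the predecessor is a map $f$ on the vertices, and every trajectory of $f$ meets $Z$ infinitely often. Hence $f$ has periodic orbits, and each of them meets $Z$. The periodic points of $f$ form the required set.
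\end{proof}

\begin{lemma}\label{lem:reduction}
Suppose that the following conditions hold.
\begin{enumerate}
\item Every nontrivial finite subgroup of $G$ has finite normalizer.
\item The non-cyclic finite subgroups of $G$ have bounded order.
\item Any two finite subgroups of $G$ with nontrivial intersection generate a finite group.
\end{enumerate}
Then $G$ is the free product of a free group and a family of finite groups.
\end{lemma}

\begin{proof}
By (2), the members of an infinite, strictly ascending chain of finite subgroups would eventually be cyclic. Their union would be an infinite abelian group, contrary to (1). So every nontrivial finite subgroup lies in a maximal finite subgroup. By (3) this maximal finite subgroup is unique, and by (1) it is its own normalizer.

In the tree of Proposition~\ref{prop:tree}, collapse every edge whose stabilizer is nontrivial. Let $\mathcal T$ be a maximal collapsed subtree with at least one edge. The stabilizers of two adjacent edges of $\mathcal T$ lie in a common finite group. Hence the stabilizers of all the edges of $\mathcal T$ lie in one maximal finite subgroup $A$. The setwise stabilizer of $\mathcal T$ normalizes $A$, and so it is contained in $A$. Thus $G$ acts on the collapsed tree with trivial edge stabilizers and finite vertex stabilizers, and the lemma follows from Bass--Serre theory \cite[Section I.5]{Serre}.
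\end{proof}

We verify (1) and (2) in Section~\ref{sec:finite}, and (3) in Section~\ref{sec:main}. For the rest of the present section, suppose that $T$ is finite, and let $\ell\ge1$ bound the lengths of the left-hand sides. Say that a vertex is \emph{shallow} if it is $\gL$-related to a word of length at most $\ell$. The shallow vertices form finitely many $G$-orbits.

\begin{lemma}\label{lem:shallow}
Let $P$ and $PW$ be vertices, and let $g\in G$. If $P$ is not shallow, then $g(PW)=(gP)W$, and the words $gP$ and $P$ end with the same letter.
\end{lemma}

\begin{proof}
Let $S$ represent $g$, and apply Lemma~\ref{lem:zipper} with $U=S$ and $V=PW$. Suppose that $|P|\le|V_n'|$. Take the largest $j$ with $|V_j'|\le|P|$. Then $P=V_j'F$ with $|F|<\ell$, and $U_j'P\red c_jF$. So $U_j'\cdot P$ has length at most $\ell$. By \eqref{eq:suffix} it is $\gL$-related to $P$, a contradiction.

Therefore $P=V_n'F$ with $F\ne1$, and $g(PW)=U_nc_nFW$. The word $SP$ rewrites to the reduced word $U_nc_nF$, which must be $gP$.
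\end{proof}

\begin{proposition}\label{prop:fg}
If $T$ is finite, then $G$ is finitely generated. If in addition $G$ is nontrivial, then the $\gD$-class of $H$ contains a word of length at most $\ell$.
\end{proposition}

\begin{proof}
Fix a vertex $O$, and fix a dipath from $O$ to each root. Let $\Omega$ be the smallest $G$-invariant set containing the vertices of these dipaths, the shallow vertices, and the vertices that are prefixes of $O$. The subgraph induced by $\Omega$ has finitely many orbits of vertices. It also has finitely many orbits of edges, because at most $|\Sigma|$ edges leave each vertex.

Let $g\in G$, and let $P$ be a vertex that is a prefix of $g^{-1}O$. By Lemma~\ref{lem:shallow}, either $P$ is shallow or $gP$ is a prefix of $O$. In both cases $P\in\Omega$. So $g^{-1}O$ is joined within $\Omega$ to a root, and hence to $O$. The connected component of $O$ in $\Omega$ is therefore $G$-invariant. A group acting freely on the vertices of a connected graph with finite quotient is finitely generated, which proves the first statement.

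For the second, we may choose $H$ within its $\gD$-class so that it contains a shortest word $O$ of that class. Suppose that $|O|>\ell$, so that no vertex is shallow. Let $g\in G$, and write $g^{-1}O=PW$, where $P$ is a root. By Lemma~\ref{lem:shallow}, $O=(gP)W$, and $gP$ ends with the same letter as $P$. The minimality of $|O|$ gives $W=1$, and it also shows that $O$ is a root. Two roots that end with the same letter are equal. Thus $g^{-1}O=O$, and $g=1$.
\end{proof}

\section{Finite Subgroups}\label{sec:finite}

We again allow $T$ to be infinite. For a vertex $P$, let $\Delta_P$ be the set of vertices that have $P$ as a prefix. The group $G$ need not permute these sets, but it does preserve the following property, which is familiar from the theory of dominators in flow graphs.

\begin{definition}
A set $X$ of vertices in a directed graph is a \emph{pocket} with \emph{gate} $P\in X$ if every edge that enters $X$ ends at $P$.
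\end{definition}

By Lemma~\ref{lem:entry}(2), $g\Delta_P$ is a pocket of $\Delta$ with gate $gP$, for every $g\in G$. Note that if an edge ends at a vertex of a pocket other than its gate, then the edge also begins in the pocket.

\begin{lemma}\label{lem:pockets}
The following hold in any strongly connected graph.
\begin{enumerate}
\item If two pockets intersect, then one of them contains the gate of the other.
\item Suppose that, in a nonempty family of pockets, each gate lies in a member of the family that has a different gate. Then the family covers all the vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
An edge that enters the intersection of two pockets ends at one of the two gates. If neither pocket contains the other's gate, then the intersection is a proper set of vertices that no edge enters, so it is empty. This proves (1). In (2), an edge that enters the union must end at a gate. By hypothesis such an edge begins in a member of the family. So no edge enters the union.
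\end{proof}

\begin{lemma}\label{lem:once}
Let a group $K$ act on a strongly connected graph, let $Y$ be a nonempty $K$-invariant set of vertices, and let $P$ and $V$ be vertices. Then some dipath from $V$ to $Y$ visits at most one vertex of the orbit $KP$.
\end{lemma}

\begin{proof}
Take any dipath from $V$ to $Y$. If it meets $KP$, let $Q$ be the first and $kQ$ the last vertex of $KP$ that it visits. Follow the dipath until it first reaches $Q$. Then follow the image under $k^{-1}$ of the part that comes after the last visit to $kQ$.
\end{proof}

Every finite subgroup $K\le G$ preserves a nonempty, finite, strongly connected set $Y$ of vertices: take the union of the $K$-translates of a closed dipath through all the points of one $K$-orbit. We shall use the following fact about such sets twice.

\begin{lemma}\label{lem:top}
Let $Y$ be a nonempty, strongly connected set of vertices, and let $P$ be the longest common prefix of its members. Then $Y$ contains $P$, or it contains $Px$ for some letter $x$.
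\end{lemma}

\begin{proof}
If $P\notin Y$, then $Y$ has members with prefixes $Px$ and $Py$, where $x\ne y$. By Lemma~\ref{lem:entry}(2), a dipath in $Y$ from the second to the first visits $Px$.
\end{proof}

\begin{proposition}\label{prop:normalizer}
Every nontrivial finite subgroup $K\le G$ has finite normalizer.
\end{proposition}

\begin{proof}
Let $Y$ be a nonempty, finite, strongly connected, $K$-invariant set, and let $g$ normalize $K$. Then $gY$ has the same four properties. Let $P$ be the longest common prefix of the members of $gY$.

Suppose that no member of $Y$ has $P$ as a prefix. Then every dipath from $Y$ to $gY$ visits $P$. Since both sets are $K$-invariant, every such dipath visits all of $KP$, contrary to Lemma~\ref{lem:once}. So $|P|$ is at most the greatest length $m$ of a member of $Y$. By Lemma~\ref{lem:top}, $gY$ contains a word of length at most $m+1$. As $G$ acts freely, this leaves finitely many possibilities for $g$.
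\end{proof}

Eisenberg and Piggott conjugate a finite subgroup until either its elements are the powers of one word, or they begin with distinct letters. We cannot conjugate by letters. The next definition locates the place in $\Delta$ where the same alternative appears.

\begin{definition}
Let $A$ be a finite subgroup of $G$. A vertex $P$ is \emph{crowded} for $A$ if $\Delta_P$ contains two distinct vertices from one $A$-orbit.
\end{definition}

\begin{lemma}\label{lem:crowded}
If $G$ is infinite, then every nontrivial finite subgroup $A\le G$ has a conjugate for which some vertex is crowded.
\end{lemma}

\begin{proof}
Let $Y$ be a nonempty, finite, strongly connected, $A$-invariant set. Since there are finitely many roots, some translate $gY$ contains no root. By Lemma~\ref{lem:top}, the longest common prefix $P$ of the members of $gY$ is then a vertex. The set $\Delta_P$ contains $gY$, and hence a whole orbit of $gAg^{-1}$.
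\end{proof}

\begin{proposition}\label{prop:dichotomy}
Let $A$ be a finite subgroup of $G$ for which some vertex is crowded. Then at least one of the following holds.
\begin{enumerate}
\item $A$ is cyclic.
\item $|A|\le2|\Sigma|$, and there are distinct vertices $Px$ and $Py$ in one $A$-orbit, with $x,y\in\Sigma$, and a dipath from $Px$ to $Py$ all of whose vertices have $P$ as a proper prefix.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P$ be crowded. Then $\Delta_P$ meets $a\Delta_P$ for some nontrivial $a\in A$. By Lemma~\ref{lem:pockets}(1), after replacing $a$ by $a^{-1}$ if necessary, we have $aP\in\Delta_P$. By Lemma~\ref{lem:pockets}(2),
\begin{equation}\label{eq:cover}
\text{the sets $a^i\Delta_P$ with $i\in\mathbb Z$ cover $\Delta$.}
\end{equation}
In particular $\Delta_P$ meets every $A$-orbit, so $P$ is a prefix of a member of any fixed orbit. There are therefore finitely many crowded vertices, and we may take $P$ to be a longest one. Put
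\[
I=\{a\in A\setminus\{1\}\mid aP\in\Delta_P\}.
\]
We have just seen that $I$ is nonempty. If $I=\{a\}$, then $a^i\Delta_P$ meets the orbit $AP$ only in $a^iP$ and $a^{i+1}P$. By \eqref{eq:cover}, $A=\langle a\rangle$.

Now suppose that $|I|\ge2$. For $a\in I$ write $aP=Px_aW_a$, with $x_a\in\Sigma$. The vertices $Px_a$ are not crowded, so the letters $x_a$ are distinct, and $|I|\le|\Sigma|$.

We claim that the vertex $a^{-1}(Px_a)$ does not depend on $a\in I$. Let $a,b\in I$. The pockets $a^{-1}\Delta_{Px_a}$ and $b^{-1}\Delta_{Px_b}$ both contain $P$. By Lemma~\ref{lem:pockets}(1) we may suppose that $a^{-1}(Px_a)$ lies in $b^{-1}\Delta_{Px_b}$. There is an edge from $a^{-1}P$ to $a^{-1}(Px_a)$. If $a^{-1}(Px_a)$ were not the gate of $b^{-1}\Delta_{Px_b}$, then this pocket would contain $a^{-1}P$ as well as $P$, and $Px_b$ would be crowded. This proves the claim. So there is a vertex $Q$ with $aQ=Px_a$ for all $a\in I$.

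Take distinct $a,b\in I$. The pockets $a^{-1}\Delta_P$ and $b^{-1}\Delta_P$ both contain $P$, so we may suppose that $a^{-1}P\in b^{-1}\Delta_P$. This says that $d=ba^{-1}$ lies in $I$. Note that $d\ne b$. Translating the edge from $P$ to $aQ$ by $d$, we obtain an edge from $dP$ to $bQ$. The dipath that runs from $dQ=Px_d$ along $W_d$ to $dP$, and then along this edge to $bQ=Px_b$, is the one required in (2). (See Figure~\ref{fig:tail}.)

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.8,
 vert/.style={circle,fill,inner sep=2pt,outer sep=3pt}]
\node[vert,label=180:$P$] (p) at (0,0) {};
\node[vert,label=90:$dQ$] (dq) at (2.5,1.5) {};
\node[vert,label=-90:$bQ$] (bq) at (2.5,-1.5) {};
\node[vert,label=0:$dP$] (dp) at (7,1.5) {};
\draw[->] (p) to node[above left] {$x_d$} (dq);
\draw[->] (p) to node[below left] {$x_b$} (bq);
\draw[->,decorate,decoration={snake,post length=2mm}] (dq) to node[above,yshift=2mm] {$W_d$} (dp);
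\draw[->] (dp) to (bq);
\end{tikzpicture}
\caption{A dipath from $dQ$ to $bQ$ that stays beyond $P$.}
\label{fig:tail}
\end{figure}

It remains to bound $|A|$. The vertex $bQ=d(Px_a)$ lies in the pocket $d\Delta_P$ and is not its gate. Since there is an edge from $P$ to $bQ$, we have $P\in d\Delta_P$. Also $dP\in\Delta_P$. By Lemma~\ref{lem:pockets}(2), the pockets $\Delta_P$ and $d\Delta_P$ cover $\Delta$. Each contains exactly $|I|+1$ points of $AP$, and both contain $P$ and $dP$. Hence $|A|\le2|I|\le2|\Sigma|$.
\end{proof}

\begin{corollary}\label{cor:noncyclic}
Suppose that $G$ is infinite. Every non-cyclic finite subgroup of $G$ has order at most $2|\Sigma|$. Moreover, there is a finite set of nontrivial elements of $G$ such that every non-cyclic finite subgroup contains a conjugate of one of them.
\end{corollary}

\begin{proof}
Let $A$ be finite and not cyclic. By Lemma~\ref{lem:crowded}, after conjugating we may assume that Proposition~\ref{prop:dichotomy}(2) holds. This gives the bound on $|A|$. It also gives a nontrivial $a\in A$ with $a(Px)=Py$. Applying Lemma~\ref{lem:entry}(3) to each edge of the dipath from $Px$ to $Py$, we find $W\in M$ with $x\cdot W=y$.

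Let $S$ represent $a$, and apply Lemma~\ref{lem:zipper} with $U=S$ and $V=Px$. The words $Px$ and $Py$ end with different letters, so $V_n=1$. Thus $U_n'\cdot(Px)=c_n$. By \eqref{eq:suffix}, $Px$ is $\gL$-related to an element $c=c_n$ of $\Sigma\cup\{1\}$.

There are finitely many triples $(x,y,c)$, so it suffices to show that the triple determines the conjugacy class of $a$. Suppose that $a'(P'x)=P'y$, where $P'x$ is also $\gL$-related to $c$. Then $g(Px)=P'x$ for some $g\in G$. The action of $G$ commutes with right multiplication, so
\[
ga(Px)=g\big((Px)\cdot W\big)=(P'x)\cdot W=P'y=a'g(Px).
\]
Since $G$ acts freely, $a'=gag^{-1}$.
\end{proof}

\section{Main Results}\label{sec:main}

One condition of Lemma~\ref{lem:reduction} remains. In \cite{EP}, amalgams are excluded by calculating with tail words. We argue instead with cuts that do not cross their translates, an idea that goes back to Stallings \cite{Stallings} (see also \cite[Chapter II]{DD}). The point is that our cuts are controlled by a single vertex, so that no nontrivial finite subgroup can preserve one.

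\begin{theorem}\label{thm:amalgam}
If $A$ and $B$ are finite subgroups of $G$ with nontrivial intersection, then $\langle A,B\rangle$ is finite.
\end{theorem}

\begin{proof}
Suppose that $J=\langle A,B\rangle$ is infinite, and fix a nontrivial $k\in A\cap B$. Neither of $A$ and $B$ contains the other, so both have order at least four. Fix a vertex $O$ and a closed dipath $\rho$ in $\Delta$ that visits $aO$ for every $a\in A\cup B$. Let $\Lambda$ be the union of the $J$-translates of $\rho$. For $g\in J$ and $a\in A\cup B$, the dipaths $g\rho$ and $ga\rho$ share the vertex $gaO$. So $\Lambda$ is an infinite, strongly connected graph, and $J$ acts freely on its vertices with finitely many orbits. For the rest of the proof, all vertices and dipaths are in $\Lambda$.

For a vertex $P$, a \emph{component} of $\Lambda-P$ means a strongly connected component. Consider an edge that is incident to $P$ or joins two different components of $\Lambda-P$. It lies on a translate of $\rho$, and that translate must visit $P$. So there are finitely many such edges. Since every component is left by one of them, there are finitely many components. As $J$ has finitely many orbits of vertices, there is an $N$ such that, for every $P$, at most $N$ vertices lie in finite components of $\Lambda-P$.

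Call an infinite component $C$ of $\Lambda-P$ a \emph{sector at $P$} if $\Lambda-P$ has other infinite components, but no dipath in $\Lambda-P$ leads from any of them to $C$. A sector has infinite complement, and finitely many edges join it to its complement. The group $J$ permutes the sectors.

\smallskip\noindent
\emph{Step 1. Sectors exist.} Choose $N+1$ vertices of $\Lambda$. Since $\Sigma$ is finite, there is a word $P$, longer than all of them, that is a prefix of infinitely many vertices of $\Lambda$. By Lemma~\ref{lem:entry}(2), $P$ is a vertex of $\Lambda$, and each component of $\Lambda-P$ either lies in $\Delta_P$ or is disjoint from it. Some component of the first kind is infinite. Some component of the second kind is also infinite, because these components contain the $N+1$ chosen vertices. Reachability partially orders the finitely many infinite components, so one of them is a sector.

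\smallskip\noindent
\emph{Step 2. If $C$ and $C'$ are sectors, then one contains the other, or they are disjoint, or at most $2N$ vertices lie outside $C\cup C'$.} Let $C$ and $C'$ be sectors at $P$ and $P'$. If $P'\notin C$, then $C$ lies in a single component of $\Lambda-P'$, so $C\subset C'$ or $C\cap C'=\varnothing$. The case $P\notin C'$ is symmetric.

Suppose then that $P'\in C$ and $P\in C'$, so that $P\ne P'$. Let $X$ consist of $P$ and the vertices from which $C$ can be reached in $\Lambda-P$. This is a pocket with gate $P$. Apart from $P$ and the vertices of $C$, it contains only vertices from finite components of $\Lambda-P$. Define $X'$ from $P'$ and $C'$ in the same way. By Lemma~\ref{lem:pockets}(2), $X\cup X'$ contains every vertex. So at most $2N$ vertices lie outside $C\cup C'$.

\smallskip\noindent
\emph{Step 3. If $C$ is a sector, $g\in J$ has finite order, and $gC\setminus C$ is finite, then $g=1$.} Each set $g^{i+1}C\setminus g^iC$ is finite, and $g$ has finite order, so $C\setminus gC$ is finite too. Hence $C$ meets $gC$, and their union has infinite complement. By Step 2, one of them contains the other. Using the order of $g$ again, we obtain $gC=C$.

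Let $C$ be a sector at $P$. For all but finitely many vertices $V\notin C$, every dipath from $V$ to $C$ visits $P$. Since $gC=C$, the same statement holds with $g^iP$ in place of $P$. So there is a vertex from which every dipath to $C$ visits the whole orbit $\langle g\rangle P$. Lemma~\ref{lem:once} gives $g=1$.

\smallskip
Let $C$ be a sector, and let $a$ be a nontrivial element of $A\cup B$. By Steps 2 and 3, at least one of the following holds:
\begin{itemize}
\item[(i)] $C\cap aC=\varnothing$;
\item[(ii)] at most $2N$ vertices lie outside $C\cup aC$.
\end{itemize}

\smallskip\noindent
\emph{Step 4. Exactly one of {\rm(i)} and {\rm(ii)} holds, and which one depends only on the $J$-orbit of $C$.} Suppose that $a\in A\setminus\{1\}$ satisfies (i) and $a'\in A\setminus\{1\}$ satisfies (ii). Then $aC\setminus a'C$ lies outside $C\cup a'C$, so it is finite. Step 3, applied to $(a')^{-1}a$, gives $a=a'$. Any other nontrivial element of $A$ satisfies (i) or (ii), and so by the same argument it also equals $a$. This is impossible, as $|A|\ge4$. Therefore all nontrivial elements of $A$ satisfy the same condition and fail the other. The same is true of $B$, and the element $k$ shows that the condition is the same for both groups. Call this condition the \emph{type} of $C$.

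Conjugation by $a\in A$ permutes the nontrivial elements of $A$, so $aC$ has the same type as $C$. Likewise $bC$ has the same type as $C$ for $b\in B$. This holds for every sector, and $A\cup B$ generates $J$. So the type is constant on $J$-orbits.

\smallskip\noindent
\emph{Step 5. Both types occur in one orbit.} Let $C$ be a sector, and let $Z$ be a set of $2N+1$ vertices. Choose a finite connected subgraph $Y$ that contains $\rho$, $Z$ and $k^{-1}Z$. The translates of $Y$ cover $\Lambda$, and only finitely many of them contain an edge joining $C$ to its complement. Both $C$ and its complement are infinite. So there are $g,h\in J$ such that $g^{-1}Y$ lies in $C$ and $h^{-1}Y$ is disjoint from $C$. Now $Z\subset gC\cap kgC$, so $gC$ does not have type (i). On the other hand, $Z$ is disjoint from $hC\cup khC$, so $hC$ does not have type (ii). This contradicts Step 4.
\end{proof}

For the converse direction we use the encoding from Nyberg-Brodda's example \cite{NB}.

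\begin{lemma}\label{lem:realize}
Let $G$ be a free product of finitely many finite groups and countably many cyclic groups. Then $G$ is the group of units of a monoid presented by a convergent, monadic rewriting system over a finite alphabet. If $G$ is plain, then the system may be taken to be finite.
\end{lemma}

\begin{proof}
Write $G$ as the free product of finite groups $A_1,\dots,A_s$ and nontrivial cyclic groups $Z_i$, indexed by a set of positive integers. Take a letter for each nontrivial element of each $A_j$, with the rules given by the multiplication table of $A_j$. For each finite $Z_i$, take a letter $z_i$ and the rule $z_i^{|Z_i|}\to1$. For each infinite $Z_i$, take letters $z_i$ and $z_i'$ and the rules $z_iz_i'\to1$ and $z_i'z_i\to1$. By the normal form theorem for free products, these rules form a convergent, monadic system for $G$. If $G$ is plain, then there are finitely many letters and rules, and we are done.

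In general, introduce new letters $p,q,r$. In every rule, replace $z_i$ by $pq^{2i}r$ and $z_i'$ by $pq^{2i+1}r$. Call these words, together with the letters from the groups $A_j$, \emph{code words}. The new system has a finite alphabet, and it is monadic and length-reducing. In any word, two occurrences of code words are equal or disjoint. So left-hand sides overlap only in whole code words, and every critical pair is the encoding of a critical pair of the old system. Hence the new system is convergent \cite{BO}. For the same reason, a word in the old letters is reduced exactly when its encoding is. Thus encoding embeds $G$ in the group of units of the new monoid.

Let $U\ne1$ be a reduced word that is a unit, and let $V$ be its inverse. The word $VU$ is not reduced, so some left-hand side straddles the junction of $V$ and $U$. Hence $U$ begins with a code word, or with $q$ or $r$. No left-hand side begins with $q$ or $r$, so in the latter case the first letter of $UV$ would survive all rewriting, whereas $UV\red1$. Therefore $U$ is a code word followed by a shorter unit. By induction, $U$ lies in the image of $G$.
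\end{proof}

\begin{theorem}\label{thm:infinite}
A group is isomorphic to a maximal subgroup of a monoid presented by a convergent, monadic rewriting system over a finite alphabet if and only if it is a free product of finitely many finite groups and countably many cyclic groups. Every Sch\"utzenberger group of such a monoid has this form.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:realize}, it suffices to prove the last sentence. Let $G$ be a Sch\"utzenberger group, which we may assume to be infinite. Proposition~\ref{prop:normalizer}, Corollary~\ref{cor:noncyclic} and Theorem~\ref{thm:amalgam} verify the three conditions of Lemma~\ref{lem:reduction}. So $G$ is the free product of a free group and a family of finite groups. It is countable, because it acts freely on a set of words. In a free product, nontrivial elements of different factors are not conjugate. By Corollary~\ref{cor:noncyclic}, only finitely many of the finite factors are non-cyclic.
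\end{proof}

\begin{corollary}\label{cor:squier}
If $(\Sigma,T)$ is convergent and special, then every Sch\"utzenberger group of $M$ is a free product of cyclic groups.
\end{corollary}

\begin{proof}
Since the rules only delete, $U\cdot y$ is either $Uy$ or a prefix of $U$. Hence an edge that enters the set of words with prefix $Py$ begins at $P$. It follows that $\Delta$ has just one root, and this root is crowded for every nontrivial finite subgroup. It also follows that the dipath in Proposition~\ref{prop:dichotomy}(2) cannot exist. So every finite subgroup is cyclic, and Theorem~\ref{thm:infinite} applies.
\end{proof}

Combining Theorem~\ref{thm:infinite} with the finiteness results of Section~\ref{sec:obstructions}, we arrive at our main result.

\begin{theorem}\label{thm:finite}
A group is isomorphic to a maximal subgroup of a monoid presented by a finite, convergent, monadic rewriting system if and only if it is plain. In such a monoid every Sch\"utzenberger group is plain, and only finitely many $\gD$-classes have a nontrivial Sch\"utzenberger group.
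\end{theorem}

\begin{proof}
Every plain group occurs, by Lemma~\ref{lem:realize}. Conversely, each Sch\"utzenberger group is a free product of finite groups and cyclic groups by Theorem~\ref{thm:infinite}. It is finitely generated by Proposition~\ref{prop:fg}, so it has finitely many nontrivial factors and is plain. The last assertion also follows from Proposition~\ref{prop:fg}, since there are finitely many words of length at most $\ell$.
\end{proof}

\end{document}
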